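\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}

\title{Optimal stabilization of obstructed equisingular families\\ of algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equianalytic family of a projective hypersurface of degree $d\ge3$ with isolated singularities after squares of new variables are added to its equation.

We show, with no condition on the hypersurface, that $h^1$ squares make the whole germ of the family reduced, irreducible and normal of expected dimension. Here $h^1$ is the dimension of the obstruction space.

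Next we find how many squares are needed in the worst case, for fixed $d$ and large Tjurina number $\tau$. The number is of order $\tau/(\log\tau)^{d-1}$ for the whole germ, and is $\tau^{1/d+o(1)}$ if one asks only for a reduced component of expected dimension.
\end{abstract}
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Hypersurfaces of a fixed degree with singular points of fixed analytic types form a scheme, called an equisingular, or equianalytic, family. The model for its study is Severi's theorem that nodal plane curves form a smooth family in which each node imposes one condition.

Let $H\subset\PP^n$ be a complex hypersurface of degree $d$ with isolated singularities. Let $Z^{ea}(H)$ be the scheme defined by the Tjurina ideals of its singular points, and let $\tau$ be the degree of this scheme. Near $H$ the family is given by $\tau$ equations, so its \emph{expected codimension} is $\tau$. There are three basic local questions.
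\begin{itemize}
\item \emph{Dimension:} does the germ of the family at $H$ have codimension $\tau$?
\item \emph{Reducedness:} is this germ reduced?
\item \emph{Irreducibility:} is this germ irreducible?
\end{itemize}
The germ is smooth of codimension $\tau$, or \emph{T-smooth}, exactly when the number
$$h:=h^1(\mathcal J_{Z^{ea}(H)/\PP^n}(d))$$
vanishes \cite{GK}. This is so, for instance, if $d\ge5$ and $\tau<4d-4$ \cite{ST,DPW}. When $h>0$ the family is called \emph{obstructed}, and each of the three answers can be negative.

\begin{example}[\cite{Gou,GG}]
The germ is non-reduced for the plane sextic $x_1^6+x_2^5=0$ and reducible for the plane septic $x_1^7+x_2^5=0$. It has excess dimension for the cubic cone $x_1^3+x_2^3+x_3^3+x_4^3=0$ in $\PP^4$. In all three cases $h=1$.
\end{example}

Let $f$ be the affine equation of $H$, and let $V_m$ be the germ of the equianalytic family of the degree $d$ hypersurface $f+y_1^2+\dots+y_m^2=0$, its singularities at infinity being ignored. Adding squares changes neither $\tau$ nor $h$, so an obstructed family stays obstructed (see \cite{GG} and \cite[Section 3.3]{GLS2}). A.~Gourevitch and D.~Gourevitch discovered that its geometry nevertheless improves.

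\begin{theorem}[{\cite[Theorem 3.3]{GG}}]\label{Old}
Let $d\ge3$ and $h>0$, and let $H$ have one singular point.

(i) If $h^1(\mathcal J_{Z^{ea}(H)/\PP^n}(2d-2))=0$ and $m\ge h+1$, then $V_m$ has a reduced component of expected dimension. The vanishing holds if $n=2$ or $h<d-1$.

(ii) If $h=1$ and $m\ge1$, then $V_m$ has expected dimension. It is reduced if also $m\ge5-d$, and irreducible if also $m\ge6-d$.
\end{theorem}

We know of no later strengthening of this theorem. Its vanishing hypothesis is restrictive: it fails for the cone $\sum x_i^d=0$ as soon as $n(d-2)>2d-2$. Moreover, for $h>1$ the theorem says nothing about the other components of $V_m$.

\subsection{Main results and methods}

Our first result removes the hypothesis and treats the whole germ. For any $H$ with isolated singularities and $d\ge3$, the germ $V_m$ is a normal complete intersection of expected dimension as soon as
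$$m>\frac{2h}{\max\{3,d-2\}}.$$
In particular it is reduced and irreducible. There is also a sufficient number of squares that depends on $n$ alone. See Theorem \ref{Explicit}.

Our second result gives the true order of growth of the number of squares for fixed $d$. For the whole germ it is $\tau/(\log\tau)^{d-1}$. For the conclusion of Theorem \ref{Old}(i) it is $\tau^{1/d+o(1)}$. See Theorem \ref{Optimal} and Corollary \ref{Thresholds}.

As in \cite{GG}, we eliminate the new variables and study what they contribute to the equations of the family. The argument there uses the quadratic terms of this contribution, which reach only monomials of degree at most $2d-2$. We use terms of all orders. The dimension count in Theorem \ref{Explicit}(a) follows Birch's treatment of systems of forms \cite{Bir}. It is also close to the theorem of Glazer and Hendel that a sum, in separate variables, of $h+2$ dominant maps from smooth irreducible varieties to $\C^h$ is flat with normal fibres \cite[Theorem B]{GH}. Their bound is sharp for general maps. To get sublinear bounds we use the multiplication in the Tjurina algebra, generic initial ideals, and a game on subspaces of that algebra.

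\subsection*{The structure of the paper}

Section \ref{Prelim} fixes the notation and collects the tools. The main ones are Lemma \ref{Slice}, which reduces our questions to computations in the Tjurina algebra, and Lemma \ref{Graded} on Hilbert functions. Section \ref{Main} states the results and a consequence for deformations. Section \ref{ProofExplicit} proves the explicit bounds, and Section \ref{ProofOptimal} proves the bounds of optimal order.

\section{Preliminaries and notations}\label{Prelim}

\subsection{Notions of singularity theory}

Throughout, $H\subset\PP^n$ has degree $d\ge3$ and finitely many singular points, none on the hyperplane $t_0=0$. Its equation in the coordinates $x_i=t_i/t_0$ is $f$. Put
$$A=\C[x]/\langle f,\partial f/\partial x_1,\dots,\partial f/\partial x_n\rangle .$$
This is the product of the Tjurina algebras of the singular points, and $\dim A=\tau$. For subspaces $U,W\subset A$ we write $UW$ for the span of the products, and we define $W^j$ accordingly. Let $P_j\subset\C[x]$ be the space of polynomials of degree at most $j$, and let $A_j=A_1^j$ be its image in $A$. Then $h=\dim A/A_d$.

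If $h=0$, all the germs $V_m$ are T-smooth. We therefore assume $h>0$. We view $A^*$ as an $A$-module and put
$$\Lambda=A_d^\perp\subset A^*,\qquad \dim\Lambda=h.$$
Let $\nu$ be the largest corank of the Hessian of $f$ at a singular point of $H$. If all the singular points are nodes, put $\nu=1$.

\begin{lemma}\label{Corank}
The algebra $A$ is generated by $\nu$ linear forms, and $\nu\le2\log_2\tau+3$.
\end{lemma}
\begin{proof}
The embedding dimension of a Tjurina algebra is the corank. So a general linear map $\C^n\to\C^\nu$ embeds $\operatorname{Spec}A$.

For the inequality let $\nu\ge4$. At some singular point, $f$ is stably equivalent to a germ $\varphi$ of order at least $3$ in $\nu$ variables. The Milnor number of $\varphi$ is at least $2^\nu$. By the Brian\c con--Skoda theorem \cite{BS}, $\varphi^\nu$ lies in the Jacobian ideal. Thus the powers of $\varphi$ filter the Milnor algebra with $\nu$ quotients, each of dimension at most $\tau$. Hence $\tau\ge2^\nu/\nu\ge2^{\nu/2}$.
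\end{proof}

\subsection{Notions of deformation theory}

Let $\bP_m$ be the space of polynomials of degree at most $d$ in $x_1,\dots,x_n,y_1,\dots,y_m$, and let $f_m=f+\sum y_j^2$. The semiuniversal deformation of the affine singularities of $f_m=0$ has base $(A,0)$. It is obtained by adding to $f_m$ linear combinations of functions of $x$ that represent a basis of $A$ \cite[Corollary II.1.17]{GLS1}. The family $\bP_m$ is induced from it by a map
$$\kappa:(\bP_m,f_m)\to(A,0).$$
By versality, $\kappa$ can be chosen to extend any inducing map given on a closed subgerm.

The complex space germ $V_m=\kappa^{-1}(0)$ does not depend on the choice of $\kappa$ (see \cite{GK}). Up to a smooth factor, which rescales the equation, it is the germ denoted by $V^{U_m}_{d,W^m}$ in \cite{GG}. A \emph{reduced component} of $V_m$ is a component along which $V_m$ is generically reduced.

Let $\Sigma_m\subset V_m$ be the set of points where $V_m$ is not T-smooth, that is, where $d\kappa$ has rank less than $\tau$. It contains $f_m$, because the image of $d\kappa$ at $f_m$ is $A_d$.

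\begin{lemma}\label{Serre}
Suppose that $\codim_{\bP_m}\Sigma_m\ge\tau+r$ with $r\ge1$. Then $V_m$ is a reduced complete intersection of codimension $\tau$, and its singular locus has codimension at least $r$ in it. If $r\ge2$, then $V_m$ is normal, and hence irreducible.
\end{lemma}
\begin{proof}
Every component of $V_m$ has codimension at most $\tau$, so it is not contained in $\Sigma_m$ and has codimension exactly $\tau$. Thus $V_m$ is a complete intersection, smooth outside $\Sigma_m$. It is Cohen--Macaulay, and Serre's criteria give the rest.
\end{proof}

We use two standard facts about dimensions of germs.

(D1) For subgerms $Y,Y'$ of a smooth germ, $\dim(Y\cap Y')\ge\dim Y'-\codim Y$.

(D2) Give the coordinates $s$ non-negative integer weights. Let $\Phi_i(s)$ be function germs vanishing at $0$. Suppose that $\Phi_i$ is the sum of a weighted homogeneous germ $\Phi_i^0$ of weight $w_i$, possibly zero, and of terms of higher weight. Then $\dim_0\{\Phi=0\}\le\dim_0\{\Phi^0=0\}$. This is semicontinuity of fibre dimension in the family $t^{-w_i}\Phi_i(t\cdot s)=0$, where $t$ acts with the given weights.

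\medskip
A \emph{slice} is a vector space $S$ with weighted coordinates and an injective affine map $s\mapsto F_s\in\bP_m$ with $F_0=f_m$, subject to the following condition. Near the singular points, a holomorphic coordinate change, which depends holomorphically on $s$ and is the identity for $s=0$, brings $F_s$ to the form
$$f_m+\psi(x,s),$$
where $\psi$ is weighted homogeneous in $s$ of some weight $w>0$. Let $\bar\psi:(S,0)\to(A,0)$ send $s$ to the class of $\psi(\cdot,s)$. Let $\Sigma(\bar\psi)$ be the set of zeros of $\bar\psi$ at which it is not a submersion.

\begin{lemma}\label{Slice}
Let $S$ be a slice, and let $J\subset\mathcal O_{S,0}$ be generated by the monomials of weight at least $w$. Then $\kappa$ can be chosen so that $\kappa|_S\equiv\bar\psi \bmod J^2$. Moreover,
$$\codim_{\bP_m}\Sigma_m\ge\codim_S\Sigma(\bar\psi).$$
\end{lemma}
\begin{proof}
Near a singular point, let the functions $e_i(x)$ represent a basis of the Tjurina algebra. Write
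$$\psi=\sum\bar\psi_i(s)e_i(x)+\eta_0f+\sum\eta_j\,\partial f/\partial x_j,\qquad \eta_j\in J\mathcal O_{x,s}.$$
Modulo $J^2$, the substitution $x_j\mapsto x_j-\eta_j$, $y\mapsto(1+\eta_0/2)y$ followed by division by $1+\eta_0$ turns $f_m+\psi$ into $f_m+\sum\bar\psi_ie_i$. So $\bar\psi$ is an inducing map on the subgerm defined by $J^2$, and we extend it to $\kappa$.

The components of $\bar\psi$ and the $\tau\times\tau$ minors of its Jacobian matrix are weighted homogeneous. Those of $\kappa|_S$ differ from them by terms of higher weight, and vanish on $\Sigma_m\cap S$. By (D2), $\dim(\Sigma_m\cap S)\le\dim\Sigma(\bar\psi)$. Now apply (D1).
\end{proof}

\subsection{Notions of commutative algebra}\label{SecGin}

Let $I\subset\C[\xi_1,\dots,\xi_q]$ be a homogeneous ideal, written in general linear coordinates. Use the degree reverse lexicographic order with $\xi_1<\xi_2<\cdots$. The \emph{standard} monomials, those outside the initial ideal, form a basis of the quotient. Their set $\Delta$ has the following properties, due to Galligo and Bayer--Stillman \cite[Theorems 15.20, 15.23 and Proposition 15.12]{Eis}.

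(G1) $\Delta$ is closed under division and under \emph{lowering}, which means replacing a factor $\xi_j$ by $\xi_i$ with $i<j$.

(G2) The standard monomials of $(I+\langle\xi_1,\dots,\xi_{i-1}\rangle):\xi_i^k$ are the monomials $w$ in $\xi_i,\dots,\xi_q$ with $\xi_i^kw\in\Delta$.

\medskip
Let $R=\bigoplus_jA_j/A_{j-1}$. This is a graded quotient of $\C[x]$. Let $\rho$ be its top degree, so that $A_\rho=A$. From now on the constants in $O(\cdot)$ depend only on $d$, unless stated otherwise.

\begin{lemma}\label{Graded}
Let $Q$ be a graded quotient algebra of $R$.

(a) $Q_j=0$ for $j>(d-2)\dim Q_1$. In particular $d<\rho\le n(d-2)$ and $n\ge2$.

(b) $\rho\le d+\sqrt{2dh}$.

(c) If $\dim Q_1\le b$ and $\dim Q_{d-1}\le b$, where $b\ge1$, then $\dim Q\le\exp\bigl(O(b^{1/(d-1)})\bigr)$.
\end{lemma}

Part (c) is a weak form of the bounds conjectured by Eisenbud, Green and Harris \cite{EGH}. A proof of their conjecture in characteristic zero is given in the recent preprint \cite{OAI}. The argument below does not use it.

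\begin{proof}
(a) The $n+1$ partial derivatives of the homogeneous equation of $H$, taken at $t_0=1$, vanish in $A$. So their restrictions to $t_0=0$ vanish in $R$. These are forms of degree $d-1$ with no common projective zero. Therefore $Q$ is a quotient of a complete intersection of $q$ forms of degree $d-1$ in $q=\dim Q_1$ variables. The top degree of such a complete intersection is $q(d-2)$.

(b) Choose $\ell\in R_1$ with $\ell^\rho\ne0$. For $d<i\le\rho$, the algebra $R/(0:\ell^{i-1})$ is non-zero in degree $\rho-i+1$, and its linear part embeds in $R_i$. By (a), $(d-2)\dim R_i\ge\rho-i+1$. Summing over $i$ gives $(d-2)h\ge(\rho-d)^2/2$.

(c) Put $\delta=d-1$ and $a=(\delta!\,b)^{1/\delta}$. Present $Q$ with $\dim Q_1$ variables, and let $\Delta$ be as above. If $\xi_{j_1}\cdots\xi_{j_\delta}\in\Delta$, lowering gives at least $j_1\cdots j_\delta/\delta!$ standard monomials of degree $\delta$. Hence $j_1\cdots j_\delta\le a^\delta$.

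It follows that the quotient by the ideal in (G2), for $k=\delta-1$, has linear part of dimension at most $a^\delta/i^{\delta-1}$. If $\xi_i^t\in\Delta$ with $t\ge\delta$, this quotient is non-zero in degree $t-\delta+1\ge t/\delta$. By (a),
\begin{equation}\label{Powers}
\xi_i^t\in\Delta,\ t\ge\delta\quad\Longrightarrow\quad i\le a\ \text{ and }\ t\le\delta^2a^\delta/i^{\delta-1}.
\end{equation}

Write a standard monomial as $\xi_{j_1}\xi_{j_2}\cdots$ with $j_1\ge j_2\ge\cdots$. There are at most $(b+1)^{\delta-1}$ choices for the first $\delta-1$ factors, some of which may be absent. For $t\ge\delta$ we have $\xi_{j_t}^t\in\Delta$ by (G1), so \eqref{Powers} applies to $i=j_t$. Thus the remaining indices lie in the intervals $(a2^{-l-1},a2^{-l}]$, $l\ge0$. The $l$-th interval contains at most $q_l=a2^{-l}$ integers, and it supplies at most $e_l=\delta^22^{(l+1)(\delta-1)}a$ of the remaining factors. The number of monomials of degree at most $e_l$ in at most $q_l$ variables has logarithm at most
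$$q_l\bigl(1+\log(1+e_l/q_l)\bigr)=O\bigl(a(l+1)2^{-l}\bigr).$$
Summing over $l$ gives $|\Delta|\le\exp(O(a))$.
\end{proof}

\subsection{Chains}\label{SecChains}

We use the classical device of lowering the degree of a polynomial by auxiliary variables. Let $m\ge2k$. After a linear change of the added variables, their quadratic form is $y_1z_1+\dots+y_kz_k+q$, where $q$ is the sum of the squares of the other $m-2k$ variables.

A \emph{chain} of length $k$ is a sequence $g=(g_1,\dots,g_k)$ of polynomials $g_j(x,z_1,\dots,z_{j-1})$ of degree at most $d-1$. The chains form a vector space $\cG_k$. A chain defines polynomials $u_j\in\C[x]$ and subspaces $W_j\subset A$ by
$$u_j=g_j(x,u_1,\dots,u_{j-1}),\qquad W_j=A_1+\C u_1+\dots+\C u_j .$$
For fixed $g_1,\dots,g_{j-1}$, the map $g_j\mapsto u_j\in A$ is linear with image $W_{j-1}^{d-1}$.

For a polynomial $G(x,z)$ of degree at most $d$, put
$$F_{g,G}=f+\sum_{j=1}^ky_j(z_j-g_j)+q+G\in\bP_m .$$
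In the coordinates $z_j'=z_j-g_j$ we can write $G=G(x,u)+\sum z_j'G_j(x,z')$, with $G_j$ polynomial in $g$ and linear in $G$. With $y_j'=y_j+G_j$ we get
$$F_{g,G}=f+G(x,u(x))+\sum y_j'z_j'+q.$$
So the pairs $(g,G)$, with weight $0$ for $g$ and weight $1$ for $G$, form a slice with $\psi=G(x,u(x))$. For fixed $g$, the map $G\mapsto\bar\psi(g,G)$ is linear with image $W_k^d$.

\section{Main results}\label{Main}

Recall that $H\subset\PP^n$ is any hypersurface of degree $d\ge3$ with isolated singularities and $h>0$. We begin with the explicit bounds.

\begin{theorem}\label{Explicit}
Put $c_0=\max\{3,d-2\}$.

(a) If $c_0m\ge2h$, then $V_m$ is a reduced complete intersection of expected dimension, and its singular locus has codimension at least $c_0m-2h+1$ in it. If $c_0m>2h$, in particular if $m\ge h$, then $V_m$ is also normal and irreducible.

(b) If $m\ge6(n-1)n^n$, then $V_m$ is a normal complete intersection of expected dimension, whatever $d$ and $h$ are.
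\end{theorem}
(The proof is in Section \ref{ProofExplicit}.)

Part (a) implies all the statements on $V_m$ in Theorem \ref{Old}. For $h=1$ it shows that one square suffices in every degree. By part (b), $24$ squares suffice for every reduced plane curve.

For fixed $d$ and unrestricted $n$ we have the following bounds.

\begin{theorem}\label{Optimal}
For every $d\ge3$ and $\eps>0$ there are constants $C_d$ and $C_{d,\eps}$ with the following properties.

(a) $V_m$ is a normal complete intersection of expected dimension if
$$m\ge C_d\,\frac{h}{\bigl(\log(2+h/\nu)\bigr)^{d-1}} .$$

(b) $V_m$ has a reduced component of expected dimension if $m\ge C_{d,\eps}\,h^{1/d}\tau^\eps$.

(c) Let $f=x_1^d+\dots+x_n^d$, so that $\tau=(d-1)^n$, $\nu=n$ and $h\ge\tau-\binom{n+d}{d}$. Then $V_m$ has a component of excess dimension if
$$\binom{n+d}{d}+m\binom{n+d-1}{d-1}<\tau,$$
and it has no component of expected dimension if $\binom{n+m+d}{d}<\tau$.
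\end{theorem}
(The proof is in Section \ref{ProofOptimal}.)

Consider all hypersurfaces of degree $d$, in all dimensions, with $\tau\le T$. Let $M_d(T)$ be the least number such that $V_m$ is reduced and irreducible of expected dimension for all these hypersurfaces and all $m\ge M_d(T)$. Define $m_d(T)$ in the same way for the property of having a reduced component of expected dimension.

\begin{corollary}\label{Thresholds}
For fixed $d\ge3$ and $T\to\infty$,
$$M_d(T)\asymp\frac{T}{(\log T)^{d-1}},\qquad m_d(T)=T^{1/d+o(1)}.$$
The same holds if only hypersurfaces with one singular point are allowed.
\end{corollary}
\begin{proof}
We have $h\le T$, and $\nu=O(\log T)$ by Lemma \ref{Corank}. The upper bound for $M_d$ follows from Theorem \ref{Explicit}(a) when $h\le\sqrt T$, and from Theorem \ref{Optimal}(a) otherwise. The upper bound for $m_d$ follows from Theorem \ref{Optimal}(b). For the lower bounds take $n=\lfloor\log_{d-1}T\rfloor$ in Theorem \ref{Optimal}(c).
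\end{proof}

\begin{remark}
Fixing $n$ and letting $d\to\infty$ in Theorem \ref{Optimal}(c), we see that the bound in Theorem \ref{Explicit}(b) cannot be replaced by a number smaller than $n!-1$.

We do not know whether the factor $\tau^\eps$ in Theorem \ref{Optimal}(b), or the dependence on $\nu$ in Theorem \ref{Optimal}(a), can be removed. In terms of $d$ and $h$ alone, our results place the optimal bound for the whole germ between constant multiples of $h/(\log h)^{d-1}$ and $h$. The former is the exact order among hypersurfaces with $\nu\le h^{1-\eps}$, for any fixed $0<\eps<1$.
\end{remark}

\subsection{A consequence for deformations}

\begin{corollary}
Let $m$ satisfy a bound of Theorem \ref{Explicit} or of Theorem \ref{Optimal}(a),(b). Then the image under $\kappa$ of any neighbourhood of $f_m$ contains a neighbourhood of $0$. Thus all nearby fibres of the semiuniversal deformation are realized by hypersurfaces of degree $d$ close to $f_m=0$. In the cases of Theorem \ref{Explicit} and Theorem \ref{Optimal}(a), the map $\kappa$ is flat.
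\end{corollary}
\begin{proof}
The map $\kappa$ is a submersion at points of $\kappa^{-1}(0)$ arbitrarily close to $f_m$. A map of smooth germs is flat if its fibre has the expected dimension.
\end{proof}

The image of $d\kappa$ at $f_m$ is $A_d$. So a one-parameter deformation with first-order term outside $A_d$ cannot be induced from $\bP_m$ without a ramified base change. For this reason we do not state the corollary in terms of the $1$-completeness of \cite[Theorem 3.5]{GG}.

\section{Proof of the theorem on explicit bounds}\label{ProofExplicit}

\subsection{Outline of the proof}

For each statement of Theorem \ref{Explicit} we construct a slice, estimate the codimension of $\Sigma(\bar\psi)$, and apply Lemmas \ref{Slice} and \ref{Serre}. In (a), each square contributes a term $-g^2/(1-b)$ to $\psi$. The denominator lets this term reach obstructions of any degree. In (b), a bounded number of chains gives a finite map onto the obstruction space $A/A_d$.

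Fix a subspace $P'\subset P_d$ that maps isomorphically onto $A_d$. Its dimension is $\tau-h$.

\subsection{The contribution of one square}

\begin{lemma}\label{OneSquare}
Let $0\ne\lambda\in\Lambda$. The germ at the origin of
$$Y_\lambda=\Bigl\{(g,b)\in P_{d-1}\times P_{d-2}\ :\ \lambda\Bigl(\frac{pg}{1-b}\Bigr)=0\text{ for all }p\in P_{d-1}\Bigr\}$$
has codimension at least $c_0$.
\end{lemma}
\begin{proof}
Let $e$ be the least integer with $\lambda(A_e)\ne0$. Then $e\ge d+1$. Define a graded quotient $Q$ of $R$ as follows. It is zero in degrees above $e$, and a form $p$ of degree $j\le e$ is zero in $Q$ exactly when $\lambda(pp')=0$ for all forms $p'$ of degree $e-j$.

Consider the cone of linear forms $\ell$ with $\ell^{e-2}=0$ in $Q$, and let $T$ be a component of it. Let $j$ be minimal such that $\ell^j=0$ on $T$, so that $1\le j\le e-2$. At a general point $\ell\in T$ we have $\ell^{j-1}\ne0$, and differentiation shows that $\ell^{j-1}$ kills the tangent space of $T$. So $Q/(0:\ell^{j-1})$ has linear part of dimension at most $\codim T$. It is non-zero in degree $e-j+1\ge3$. By Lemma \ref{Graded}(a), $\codim T\ge3/(d-2)$. Hence there is a space $L$ of linear forms, of dimension $\lceil3/(d-2)\rceil$, such that $\ell^{e-2}\ne0$ in $Q$ for all $\ell\in L\setminus0$.

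Let
$$C=\{\beta_1\ell+\dots+\beta_{d-2}\ell^{d-2}\ :\ \ell\in L,\ \beta_i\in\C\}\subset P_{d-2}.$$
This is the image of a vector bundle of rank $d-2$ over $\PP(L)$, under a proper map that is injective off the zero section. So $C$ is a closed subvariety of dimension $\dim L+d-3=c_0$. By (D1) it is enough to show that $0$ is an isolated point of $\{b\in C:(b,b)\in Y_\lambda\}$.

Give weight $i$ to the coefficients of $b$ in degree $i$. Then $C$ is weighted homogeneous. Expand $b/(1-b)=\sum_{j\ge1}q_j$, where $q_j$ is a form of degree $j$ in $x$ and has weight $j$. For a form $p$ of degree $i\le d-1$, the function $\lambda(pb/(1-b))$ equals $\lambda(pq_{e-i})$ plus terms of higher weight. By (D2) it suffices to show that the equations
$$q_j=0\text{ in }Q\qquad(e-d+1\le j\le e)$$
have only the zero solution on $C$.

Let $b=\beta(\ell)$ be a solution, with $\ell\in L\setminus0$, and write $1/(1-\beta(t))=\sum\gamma_jt^j$. Then $q_j=\gamma_j\ell^j$. So $\gamma_j=0$ for the $d-2$ consecutive values $e-d+1\le j\le e-2$. The recurrence $\gamma_j=\sum_{i=1}^{d-2}\beta_i\gamma_{j-i}$ shows that all later $\gamma_j$ vanish too. Thus $1/(1-\beta)$ is a polynomial, and $\beta=0$.
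\end{proof}

\subsection{Proof of statement (a)}

Put $B=(P_{d-1}\times P_{d-2})^m$ and $S=P'\times B$. Consider the polynomials
$$f+a+\sum_{j=1}^m\bigl((1-b_j)y_j^2+2g_jy_j\bigr),\qquad a\in P',\quad (g,b)\in B.$$
Give $a$, $g$, $b$ the weights $2$, $1$, $0$. Completing the squares shows that $S$ is a slice with
$$\psi=a-\sum_{j=1}^m\frac{g_j^2}{1-b_j}.$$

At a point of $\Sigma(\bar\psi)$, the equation $\bar\psi=0$ determines $a$ from $(g,b)$. Also, some $\lambda\ne0$ kills the image of $d\bar\psi$. The derivatives in $a$ give $\lambda\in\Lambda$, and those in $g_j$ give $(g_j,b_j)\in Y_\lambda$.

The set of all $([\lambda],g,b)\in\PP(\Lambda)\times B$ with $(g,b)\in Y_\lambda^m$ is analytic and proper over a neighbourhood of $0\in B$. By Lemma \ref{OneSquare}, its dimension at each point above $0$ is at most $h-1+\dim B-c_0m$. The same bound therefore holds for $\Sigma(\bar\psi)$. Since $\dim S=\tau-h+\dim B$, we get
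$$\codim_S\Sigma(\bar\psi)\ge\tau+c_0m-2h+1.$$
Lemmas \ref{Slice} and \ref{Serre} finish the proof. \qed

\subsection{Proof of statement (b)}

Fix a monomial order on $\C[x]$ that refines the degree. Let $\Delta$ be the set of standard monomials of $A$ of degree greater than $d$. There are $h$ of them, and their degrees are at most $\rho\le n(d-2)$.

For $r\in\{0,\dots,n-1\}^n$, let $E_r$ be the span of the monomials $x^\beta$ with $x^{r+n\beta}\in\Delta$. The space $E=\bigoplus_rE_r$ has dimension $h$. For $v=(v_r)\in E$ put
$$\Psi(v)=\sum_rx^rv_r^n .$$
The leading monomials of the non-zero summands are distinct and lie in $\Delta$. So $\Psi(v)\ne0$ in $A/A_d$ for $v\ne0$. Hence the homogeneous map $\bar\Psi:E\to A/A_d$ is finite and surjective, and its critical locus has dimension at most $h-1$.

Write $x^r=w_1\cdots w_n$ with monomials $w_j$ of degree at most $\lceil|r|/n\rceil$. Then $\deg w_jv_r\le d-2$. The chain of length $n-1$ given by $g_1=w_1v_r$ and $g_j=w_jv_rz_{j-1}$, together with $G=w_nv_rz_{n-1}$, depends linearly on $v_r$ and gives $G(x,u)=x^rv_r^n$.

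Take three such chains for every $r$, in separate variables. Add up their polynomials $G$ and a polynomial $a\in P'$. This uses $6(n-1)n^n$ squares. With weight $n$ on $P'$ and weight $1$ on $E$, we obtain a slice $S=P'\times E^3$ with
$$\psi=a+\Psi(v)+\Psi(v')+\Psi(v'').$$
At a point of $\Sigma(\bar\psi)$ both $v$ and $v'$ are critical for $\bar\Psi$. Given $v$ and $v'$, the equation $\bar\psi=0$ leaves finitely many choices of $(a,v'')$. So $\dim\Sigma(\bar\psi)\le2h-2$, while $\dim S=\tau+2h$. Lemmas \ref{Slice} and \ref{Serre} apply with $r=2$. \qed

\section{Proof of the theorem on the optimal number of squares}\label{ProofOptimal}

\subsection{Outline of the proof}

For statements (a) and (b) of Theorem \ref{Optimal} we use the slice of Subsection \ref{SecChains}.

For (a) we must show that, for each $\lambda\in\Lambda\setminus0$, the chains with $\lambda(W_k^d)=0$ have large codimension. Subsection \ref{SecGame} bounds this codimension in terms of a game. Subsection \ref{SecStrategy} shows that the game can be won quickly unless $\dim A\lambda$ is small. The functionals with small $\dim A\lambda$ form a set of small dimension, and for them a weaker estimate suffices.

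For (b) it is enough to find one short chain with $W_k^d=A$. We get it by factoring a monomial basis of $A/A_d$. Statement (c) is a count of coefficients.

\subsection{A game on subspaces}\label{SecGame}

Fix $0\ne\lambda\in\Lambda$ and an integer $c\ge1$. A \emph{position} is a subspace $W$ with $A_1\subset W\subset A$. In one \emph{move}, the first player offers a $c$-dimensional subspace $L\subset W^{d-1}$, the second player picks $u\in L\setminus0$, and the position becomes $W+\C u$. The first player wins when $\lambda(W^d)\ne0$.

Let $t_c(W)\in\{0,1,\dots,\infty\}$ be the least number of moves in which the first player can force a win from $W$. It does not increase when $W$ is enlarged, because the same strategy can still be played.

\begin{lemma}\label{Game}
If $t_c(A_1)\le t$, then $\{g\in\cG_k:\lambda(W_k^d)=0\}$ has codimension at least $c(k-t)$.
\end{lemma}
\begin{proof}
For $u\in A^j$ put $W(u)=A_1+\sum\C u_i$. We first show, by induction on $s$, that the set $\{u\in A^j:t_c(W(u))\le s\}$ is Zariski open for all $j$. This is clear for $s=0$.

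Let $1\le t_c(W(u))\le s$. Choose polynomials $p_1,\dots,p_c$ of degree at most $d-1$ such that the $p_i(x,u)$ form a basis of an optimal offer. Consider the pairs $(u',[\alpha])\in A^j\times\PP^{c-1}$ for which $v=\sum\alpha_ip_i(x,u')$ is zero or satisfies $t_c(W(u',v))\ge s$. By induction they form a closed set. Its projection to $A^j$ is closed and misses $u$, and outside this projection $t_c\le s$. This proves openness.

Now let $0<t_c(W)<\infty$. The elements $u\in W^{d-1}$ with $t_c(W+\C u)=t_c(W)$ form a closed cone. It meets an optimal offer only at $0$, so it has codimension at least $c$ in $W^{d-1}$.

If $\lambda(W_k^d)=0$, then $t\ge t_c(W_0)\ge\dots\ge t_c(W_k)\ge1$. So $t_c(W_j)=t_c(W_{j-1})$ for at least $k-t$ indices $j$. Split our set of chains into finitely many constructible sets according to the sequence $(t_c(W_j))_j$. In each of them, for each such index $j$ and fixed $g_1,\dots,g_{j-1}$, the polynomial $g_j$ is confined to a set of codimension at least $c$. Adding the fibre dimensions gives the claim.
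\end{proof}

\subsection{A winning strategy}\label{SecStrategy}

By Lemma \ref{Graded}(c) there is a positive integer $E\le\exp(O(c^{1/(d-1)}))$ such that $\dim Q\le E$ for every graded quotient $Q$ of $R$ with $\dim Q_1\le2c$ and $\dim Q_{d-1}\le2c$. Put $N=cE$.

\begin{lemma}\label{Force}
Let $W$ be a position, and let $\Lambda_0\subset W^\perp$ be a subspace of dimension $N$. In at most $(c+1)N\rho$ moves, the first player can force a position that is not annihilated by $\Lambda_0$.
\end{lemma}
\begin{proof}
Put
$$\Phi(W)=\sum_{i=0}^{\rho-1}\dim\bigl(\Lambda_0\cap(WA_i)^\perp\bigr)\le N\rho .$$
This number does not increase when $W$ is enlarged. It suffices to show that, whenever $\Lambda_0\subset W^\perp$, the first player can force $\Phi$ to drop within $c+1$ moves.

Consider the graded $R$-module $M$ with $M_0=W$ and $M_i=WA_i/WA_{i-1}$ for $i\ge1$. It is generated by $M_0$. For each non-zero $\mu\in\Lambda_0$ there is a least $i$ with $\mu(WA_i)\ne0$, and $1\le i\le\rho$. Then $\mu$ induces a functional $\bar\mu$ on $M_i$, which we extend by zero to $M$. The functionals $\bar\mu$ span a space of dimension $N$. Let $M'$ be the quotient of $M$ by the largest graded submodule on which they all vanish. Then $\dim M'_{\ge1}\ge N$.

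Call $u\in WA_j$, $j\ge1$, \emph{useful} if its class in $M'_j$ is non-zero. For such $u$ there are an index $i\ge j$, a functional $\mu\in\Lambda_0\cap(WA_{i-1})^\perp$ and an element $p\in A_{i-j}$ with $\mu(up)\ne0$. This $\mu$ kills $WA_{i-j}$ but not $(W+\C u)A_{i-j}$. So $\Phi(W+\C u)<\Phi(W)$, and it is enough to force the choice of a useful element.

If $\dim M'_1\ge c$, offer a $c$-dimensional subspace of $WA_1\subset W^{d-1}$ that injects into $M'_1$. All its non-zero elements are useful.

Suppose now that $\dim M'_1<c$. Then $M'_1$ is spanned by fewer than $c$ products $x_iw$ with $w\in W$. So $M'_{\ge1}$ lies in a sum of fewer than $c$ submodules $Rw\subset M'$. Since $N=cE$, one of them has dimension greater than $E$. It is isomorphic to a graded quotient $Q$ of $R$ with $\dim Q_1<c$. By the choice of $E$, we have $\dim Q_{d-1}>2c$.

Choose a subspace $U\subset A_{d-1}\subset W^{d-1}$ of dimension $2c$ that injects into $Q_{d-1}$. In each of the next $c$ moves, offer a $c$-dimensional subspace of $U$ that meets the span of the elements already picked in these moves only at $0$. The resulting position $W'$ contains a $c$-dimensional subspace $U'\subset U$. Finally offer $wU'\subset(W')^2\subset(W')^{d-1}$. This space lies in $WA_{d-1}$, and multiplication by $w$ embeds $U'$ in $M'_{d-1}$. So $wU'$ has dimension $c$, and all its non-zero elements are useful.
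\end{proof}

\begin{corollary}\label{Win}
For every $\lambda\in\Lambda\setminus0$ we have $t_1(A_1)\le\rho$. If $\dim A\lambda\ge2N$, then $t_c(A_1)\le4N^3\rho$.
\end{corollary}
\begin{proof}
The functional $\lambda$ is non-zero on some monomial of degree at most $\rho$. For $c=1$ the first player builds this monomial one factor at a time.

Let $\dim A\lambda\ge2N$. The pairing $(a,w)\mapsto\lambda(aw)$ on $A\times W$ has rank $\dim W\lambda$, so
$$\dim(A\lambda\cap W^\perp)=\dim A\lambda-\dim W\lambda .$$
While $\dim W\lambda<N$, apply Lemma \ref{Force} to a subspace $\Lambda_0\subset A\lambda\cap W^\perp$. Each application increases $\dim W\lambda$. After at most $N$ applications we have $\dim W\lambda\ge N$.

If now $\lambda(W^2)\ne0$, the game is won. Otherwise $W\lambda\subset W^\perp$, and we apply the lemma once more with $\Lambda_0\subset W\lambda$. This gives a position $W'\supset W$ with $\lambda(WW')\ne0$, and the game is won. The number of moves is at most $(N+1)(c+1)N\rho\le4N^3\rho$.
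\end{proof}

\subsection{Proof of statement (a)}

Let $\Lambda'=\{\lambda\in\Lambda:\dim A\lambda<2N\}$. This set is closed, and $\dim\Lambda'\le8\nu N^2$. Indeed, let $q=\dim A\lambda$, and let $T_1,\dots,T_\nu$ be the $q\times q$ matrices by which the generators from Lemma \ref{Corank} act on $A\lambda$. On polynomials in these generators, $\lambda$ has the form $p\mapsto v^{t}p(T_1,\dots,T_\nu)v'$ with $v,v'\in\C^q$. So it depends polynomially on $\nu q^2+2q$ parameters.

Put $X=2+h/\nu$. If $X$ is bounded in terms of $d$, the statement follows from Theorem \ref{Explicit}(a) for a suitable $C_d$. So let $X$ be large. Take $c=\lfloor\theta(\log X)^{d-1}\rfloor\ge1$, where $\theta=\theta(d)>0$ is so small that $N\le X^{1/10}$. We have $X\le3h$ and $\nu\le2h/X$, and $\rho=O(\sqrt h)$ by Lemma \ref{Graded}(b). Therefore
$$4N^3\rho=O(hX^{-1/5}),\qquad 8\nu N^2=O(hX^{-4/5}).$$
Put $k=\lfloor m/2\rfloor$. If $C_d$ is large enough, it follows that
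$$c(k-4N^3\rho)\ge h+2,\qquad k-\rho\ge\dim\Lambda'+2 .$$

Consider the incidence variety
$$\mathcal I=\{(g,\lambda)\in\cG_k\times(\Lambda\setminus0):\lambda(W_k^d)=0\}.$$
By Lemma \ref{Game} and Corollary \ref{Win}, its fibre over $\lambda$ has codimension at least $h+2$ in $\cG_k$ if $\lambda\notin\Lambda'$. By the same results for $c=1$, the codimension is at least $\dim\Lambda'+2$ if $\lambda\in\Lambda'$. Hence $\dim\mathcal I\le\dim\cG_k-2$.

For $s\ge1$ let $D_s=\{g:\dim A/W_k^d=s\}$. The fibres of $\mathcal I$ over $D_s$ have dimension $s$, so $\codim D_s\ge s+2$. In the slice of Subsection \ref{SecChains}, a point $(g,G)$ of $\Sigma(\bar\psi)$ has $g\in D_s$ for some $s\ge1$. For such $g$, the equation $\bar\psi=0$ imposes $\tau-s$ independent linear conditions on $G$. Thus
$$\codim\Sigma(\bar\psi)\ge(s+2)+(\tau-s)=\tau+2,$$
and Lemmas \ref{Slice} and \ref{Serre} apply. \qed

\subsection{Proof of statement (b)}

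The next lemma is a version of the baby-step giant-step decomposition for sets of monomials satisfying (G1).

\begin{lemma}\label{Factor}
Let $\Delta$ be a set of $h$ monomials in $\xi_1,\dots,\xi_\nu$ that is closed under division and lowering. For every $\eps>0$ there is a subset $\Theta\subset\Delta$, of size $O_{d,\eps}(h^{1/d}\tau^\eps)$, such that every element of $\Delta$ is a product of $d$ elements of $\Theta$.
\end{lemma}
\begin{proof}
Fix an integer $b\ge2$ and put $a=b^2$. Split the variables into a head $\xi_1,\dots,\xi_a$ and $L$ consecutive blocks of $b$ variables each, with $1\le L\le\nu/b+1$. Unused variables are added at the end if necessary.

For $w\in\Delta$, let $\alpha_1,\dots,\alpha_a$ be its exponents in the head and $e_1,\dots,e_L$ its degrees in the blocks. Let $l_i$ be the least integer with $\alpha_i+1\le2^{l_i}$. Call $(l,e)$ the \emph{type} of $w$. Put $N_i=\binom{e_i+b}{b}$, the number of monomials of degree at most $e_i$ in one block.

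All monomials of degree at most $e_i$ in the head lie in $\Delta$. So $((e_i+1)/a)^a\le\binom{e_i+a}{a}\le\tau$, and
\begin{equation}\label{Block}
N_i\le(e_i+1)^b\le K:=a^b\tau^{1/b}.
\end{equation}
Next modify $w$ as follows. Replace its head part by any divisor, and delete its part in the first block. For each $i\ge2$, replace its part in block $i$ by any monomial of degree at most $e_i$ in block $i-1$. The results are distinct elements of $\Delta$, so
\begin{equation}\label{Product}
\prod_{i=1}^a(\alpha_i+1)\prod_{i=2}^LN_i\le h .
\end{equation}

Fix a type that occurs. Consider the sets $\{1,\xi_i^{2^t}\}$ for $i\le a$ and $0\le t<l_i$, and, for each $i\le L$, the set of monomials of degree at most $e_i$ in block $i$. Every monomial of this type is a product of one element from each set. Each set has at most $K$ elements. By \eqref{Block} and \eqref{Product}, the product $\Pi$ of their sizes is at most $2^aKh$.

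Collect these sets into $d$ groups. Fill each of the first $d-1$ groups until the product of its sizes reaches $\Pi^{1/d}$ or no sets are left, and put the rest into the last group. In every group the product of the sizes is at most $K\Pi^{1/d}$. Multiplying out each group, we get at most $dK(2^aKh)^{1/d}$ monomials, and every monomial of our type is a product of $d$ of them. Let $\Theta$ consist of these monomials, for all types, after discarding those outside $\Delta$. The discarded ones divide no element of $\Delta$, so they are not needed.

It remains to count the types. There are at most $(\log_2\tau+2)^a$ choices of $l$. Since $N_i\ge((e_i+1)/b)^b$, inequalities \eqref{Block} and \eqref{Product} give $\prod_{i=1}^L(e_i+1)\le Y:=Kb^L\tau^{1/b}$. The number of such $e$ is at most
$$Y^2\sum_{e}\prod_{i=1}^L(e_i+1)^{-2}\le2^LY^2 .$$
By Lemma \ref{Corank}, $L\le(2/b)\log_2\tau+3$. Altogether $|\Theta|=O_{d,b}\bigl(h^{1/d}\tau^{C(\log b)/b}\bigr)$ with an absolute constant $C$. Take $b$ large in terms of $\eps$.
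\end{proof}

Let $\xi_0,\dots,\xi_\nu$ be a general basis of the span of $1$ and the linear forms from Lemma \ref{Corank}. The forms of degree $d\tau$ in the $\xi_i$ map onto $A$, and hence onto $A/A_d$. Apply Subsection \ref{SecGin}, with $\xi_0$ as the lowest variable, to the ideal generated by the kernel of the latter map. It has $h$ standard monomials of degree $d\tau$. They form a basis of $A/A_d$ and are closed under lowering.

Deleting the powers of $\xi_0$ from these monomials gives a set $\Delta$ as in Lemma \ref{Factor}. Its elements have degree less than $h\le\tau$. Take $\Theta$ from that lemma, with $\eps/2$ in place of $\eps$. Every element of our basis of $A/A_d$ is then a product of $d$ of the monomials
$$\xi_0^{\tau-\deg w}\,w,\qquad w\in\Theta .$$
By repeated squaring, each of these is obtained from the $\xi_i\in P_1$ by $O(\nu\log\tau)=O((\log\tau)^2)$ multiplications. Since $d-1\ge2$, one multiplication is one step of a chain. So there is a chain of length $k=O_{d,\eps}(h^{1/d}\tau^\eps)$ with $W_k^d=A$.

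The condition $W_k^d=A$ is Zariski open in $\cG_k$, so it holds for chains $g$ arbitrarily close to $0$. Let $m\ge2k$, and apply Lemma \ref{Slice} to the slice of Subsection \ref{SecChains}. It shows that $\kappa(g,G)=\bar\psi(g,G)$ up to terms of order at least two in $G$. At the points $(g,0)$ with $W_k^d=A$, the map $\kappa$ therefore vanishes and is a submersion. Thus $V_m$ has T-smooth points arbitrarily close to $f_m$, and so it has a reduced component of expected dimension. \qed

\subsection{Proof of statement (c)}

Here $A=\C[x]/\langle x_1^{d-1},\dots,x_n^{d-1}\rangle$, which gives the values of $\tau$ and $\nu$ and the bound on $h$.

Let $F\in\bP_m$ be close to $f_m$ and congruent to it modulo $\langle y_1,\dots,y_m\rangle^2$. By the Morse lemma with parameters $x$, a change of the coordinates $y$ brings $F$ to $f_m$. So $V_m$ contains the germ of an affine subspace of codimension $\binom{n+d}{d}+m\binom{n+d-1}{d-1}$. This proves the first assertion.

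A component of codimension $\tau$ can exist only if $\tau\le\dim\bP_m=\binom{n+m+d}{d}$. This proves the second assertion. \qed

\begin{thebibliography}{GLS2}
\small
\bibitem[Bir]{Bir} B.~J.~Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.
\bibitem[BS]{BS} J.~Brian\c con, H.~Skoda, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\C^n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 949--951.
\bibitem[DPW]{DPW} A.~A.~du Plessis, C.~T.~C.~Wall, \emph{Singular hypersurfaces, versality, and Gorenstein algebras}, J. Algebraic Geom. \textbf{9} (2000), 309--322.
\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Grad. Texts in Math. 150, Springer, 1995.
\bibitem[EGH]{EGH} D.~Eisenbud, M.~Green, J.~Harris, \emph{Higher Castelnuovo theory}, Ast\'erisque \textbf{218} (1993), 187--202.
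\bibitem[GH]{GH} I.~Glazer, Y.~I.~Hendel, \emph{On singularity properties of convolutions of algebraic morphisms -- the general case} (with an appendix joint with G.~Kozma), arXiv:1811.09838.
\bibitem[Gou]{Gou} A.~Gourevitch, \emph{Geometry of obstructed families of curves}, J. Pure Appl. Algebra \textbf{210} (2007), 721--734.
\bibitem[GG]{GG} A.~Gourevitch, D.~Gourevitch, \emph{Geometry of obstructed equisingular families of projective hypersurfaces}, arXiv:0803.2026.
\bibitem[GK]{GK} G.-M.~Greuel, U.~Karras, \emph{Families of varieties with prescribed singularities}, Compositio Math. \textbf{69} (1989), 83--110.
\bibitem[GLS1]{GLS1} G.-M.~Greuel, C.~Lossen, E.~Shustin, \emph{Introduction to Singularities and Deformations}, Springer, 2007.
\bibitem[GLS2]{GLS2} G.-M.~Greuel, C.~Lossen, E.~Shustin, \emph{Equisingular families of projective curves}, arXiv:math/0612310.
\bibitem[OAI]{OAI} OpenAI, \emph{Commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture}, preprint, September 2026, github.com/openai/math.
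\bibitem[ST]{ST} E.~Shustin, I.~Tyomkin, \emph{Versal deformation of algebraic hypersurfaces with isolated singularities}, Math. Ann. \textbf{313} (1999), 297--314.
\end{thebibliography}

\end{document}
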